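\documentclass[11pt]{article}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\RIH}{\textsf{RIH}}
\newcommand{\CSP}{\textsf{CSP}}
\newcommand{\PCP}{\textsf{PCP}}
\newcommand{\gap}[1]{(1,#1)\text{-GapMaxMin-}k\text{-}\mathsf{CSP}_q}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
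\newtheorem{definition}[theorem]{Definition}

\title{On the Alphabet Size in Reconfiguration Inapproximability:\\ Tight \PSPACE-Hardness for Every Odd Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Reconfiguration Inapproximability Hypothesis (\RIH), now a theorem, concerns two solutions of a $k$-\CSP\ over an alphabet of size $q$. It says that for some constants $k$, $q$ and $s<1$, it is \PSPACE-hard to tell whether the two are joined by a path of solutions, or whether every path between them passes through an assignment of value below $s$. Hirahara and Ohsaka recently obtained the optimal soundness $s=2^{1-k}+\eps$, using an alphabet that grows rapidly with $1/\eps$.

We determine the trade-off between soundness and alphabet size for every odd $k\ge3$. The problem is \PSPACE-hard for $s=2^{1-k}+O_k(1/q)$, and it is in \NP\ for $s<2^{1-k}(1+k/q)$. Thus an alphabet of size $\Theta_k(1/\eps)$ is sufficient and, unless $\NP=\PSPACE$, necessary. The reduction has perfect completeness and does not use the \PCP\ theorem.

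For even $k\ge4$, we obtain an alphabet of size polynomial in $1/\eps$. For $k=2$, we show that a linear alphabet is impossible unless $\NP=\PSPACE$, because the problem stays in \NP\ up to soundness $1/2+\Omega(1/\sqrt q)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{reconfiguration problem} asks whether one solution of a search problem can be turned into another by small steps, each of which yields a solution again. For constraint satisfaction problems (\CSP s), a step changes one variable, and the question is \PSPACE-complete \cite{GKMP09}. Ito et al.\ \cite{Ito11} relaxed it by allowing intermediate assignments to violate some constraints, and asked whether such approximate versions are still \PSPACE-hard.

The basic gap problem is $\gap{s}$. Its input is a \CSP\ of arity $k$ over an alphabet of size $q$, with two satisfying assignments. In the completeness case, the two are joined by a sequence of satisfying assignments. In the soundness case, every sequence between them contains an assignment that satisfies less than an $s$ fraction of the constraints. Ohsaka's \emph{Reconfiguration Inapproximability Hypothesis} (\RIH) \cite{Ohs23} states that this problem is \PSPACE-hard for some constants $k$, $q$ and $s<1$. It is the main theorem of Guruswami, Karthik C.~S., Manurangsi, Ren and Wu \cite{GKMRW25}, and was proved independently by Hirahara and Ohsaka \cite{HO24}.

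Much of the work on \RIH\ has concerned the soundness. For $k=2$, hardness was shown at $0.9942$ by Ohsaka \cite{Ohs24} and at $0.9+\eps$ by Gur, Minzer, Weissenberg and Zheng \cite{GMWZ26}. Hirahara and Ohsaka \cite{HO26} then settled the limit $q\to\infty$ for every $k\ge2$: soundness $2^{1-k}+\eps$ is \PSPACE-hard over some alphabet, and soundness $2^{1-k}-\eps$ is in \NP. Their reduction uses direct products. Its alphabet is exponential in the length of the product, whereas the error terms in its analysis decay polynomially in that length. This leaves the role of the third parameter of \RIH\ open:
\begin{center}
\emph{How large an alphabet is needed for soundness $2^{1-k}+\eps$?}
\end{center}
The same question was raised for \NP-hardness and $k=2$ in \cite{GKMRW25}.

\subsection{Our Contribution}

We answer the question, up to a constant factor, for every odd arity.

\subsubsection{\PSPACE-Hardness with a Linear Alphabet}

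Our main result is the following form of \RIH.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there are constants $C_k,\alpha_k>0$ such that, for all sufficiently large $q$, the problem $\gap{s}$ is \PSPACE-hard with
\[
s=\begin{cases}2^{1-k}+C_k/q&\text{if $k$ is odd},\\[2pt]
2^{1-k}+q^{-\alpha_k}&\text{if $k$ is even}.\end{cases}
\]
\end{theorem}

In particular, three queries give soundness $1/4+O(1/q)$. Letting $q\to\infty$ recovers the hardness threshold of \cite{HO26} for each $k\ge3$.

\subsubsection{Matching \NP-Membership}

We also show that for every fixed alphabet, membership in \NP\ extends strictly above $2^{1-k}$.

\begin{theorem}\label{thm:np}
Let $q\ge2$, and suppose that either
\begin{enumerate}[label=(\alph*),nosep]
\item $k\ge3$ and $s<2^{1-k}(1+k/q)$, or
\item $k=2$ and $s<1/2+1/(45\sqrt q)$.
\end{enumerate}
If two solutions of an $n$-variable $k$-\CSP$_q$ are joined by a sequence of value $1$, then they are joined by a sequence of value at least $s$ and length $O_{k,q,s}(n)$. Hence $\gap{s}$ is in \NP.
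\end{theorem}

\begin{corollary}
Assume $\NP\ne\PSPACE$, and let $k\ge3$ be odd. As $\eps\to0$, the least $q$ for which $\gap{2^{1-k}+\eps}$ is \PSPACE-hard is $\Theta_k(1/\eps)$.
\end{corollary}

By part (b), the corollary does not extend to $k=2$. For even $k\ge4$ our two bounds do not match, and we do not know the correct exponent.

\subsection{Proof Overview}

\paragraph{The main check.}
We encode a configuration of a \PSPACE\ computation by a linear combination of minors of a matrix. Such a function is affine along every rank-one direction. A label consists mostly of a \emph{word} of $r=\log_4q-O_k(1)$ digits from $\F_4$, read off the encoding at one point. A constraint picks $k$ collinear points and checks that their words sum to zero. If some of the words come from reachable configurations and the others from unreachable ones, the check passes with probability $O(1/q)$.

It remains to bound the probability that all $k$ variables fall on the same side of a bisection. This probability depends only on the correlations among an \emph{even} number of the variables. Any $k-1$ of our variables are nearly independent, so for odd $k$ it is $2^{1-k}$ up to a negligible error. This is where parity enters.

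\paragraph{Moving between configurations.}
The proof of \RIH\ in \cite{GKMRW25} keeps several copies of an encoding and rewrites one while the others are checked. We likewise use two registers. Two unrelated words would square the alphabet, so our two words overlap in all but one digit. They are consecutive windows in a periodic sequence of digits, and the part of the sequence outside the current window can be rewritten.

\paragraph{Checking validity.}
We certify that a word comes from a genuine configuration using $O_k(1)$ further bits, however large $r$ is. These bits only give a small \emph{constant} error $\delta$. A stability argument then removes $\delta$. If a $\beta$ fraction of the variables belong to neither side, they cost $\Omega(\beta)$ in value, and the coarse analysis is enough to show that they cannot earn this back.

\paragraph{Earlier ideas that we use.}
Obtaining pseudorandom directions from the Garcia--Stichtenoth tower, together with many functions that are affine along them, is due to Mao \cite{Mao26}. Codes spanned by minors were studied in \cite{BGH10}, and determinants also appear in the \PCP\ of \cite{GJ26}. Our line test follows the biased-direction tests of \cite{BSVW03} and the iterated correction of \cite{DDHR20}. Our certificates of vanishing are modelled on \cite{ABSSW25}. We hide queries among dummy queries as in \cite{FK00}, and analyze this by conditioning as in \cite{RT12,BH13}. Tracking a majority along the reconfiguration sequence is as in \cite{HO26}. Theorem~\ref{thm:np} builds on the random interpolation used in \cite{GKMRW25,HO26}.

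\section{Preliminaries}

\paragraph{Notations.}
All finite fields have characteristic two, and $\tr$ denotes the trace to $\F_2$. Two functions are \emph{$\delta$-close} if they differ on at most a $\delta$ fraction of their domain. Throughout, $\F$ is a large field of square order that does not depend on the input length.

A function $g$ on an $\F$-vector space is \emph{affine along $s$} if $t\mapsto g(p+ts)$ is affine over $\F$ for every point $p$. A distribution on vectors has \emph{bias} at most $\eta$ if each nonzero linear functional vanishes with probability at most $\eta$. For such a random $s$, a uniform point $p$ and a real function $\phi$,
\begin{equation}\label{eq:var}
\Var_{p,s}\Bigl(\E_{t\in\F}\,\phi(p+ts)\Bigr)\le\eta\Var(\phi).
\end{equation}
Indeed, averaging along $s$ keeps the character $(-1)^{\tr\lambda(p)}$ if $\lambda(s)=0$, and kills it otherwise. For the same reason, \eqref{eq:var} holds on a product of spaces when we average along an independent line in each factor.

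\subsection{Constraint Satisfaction Problems}

A $k$-\CSP$_q$ instance has a set $V$ of variables, an alphabet of size at most $q$, and a list of constraints, each a predicate on a $k$-tuple of variables. The list may have repetitions. The \emph{value} of an assignment is the fraction of constraints that it satisfies. In a \emph{reconfiguration sequence}, consecutive assignments differ in at most one variable, and the value of the sequence is the least value of its members. A sequence is \emph{direct} if it changes each variable at most once. Given satisfying assignments $\psi_s,\psi_t$, the problem $\gap{s}$ asks whether some sequence between them has value $1$, or all of them have value less than $s$.

\subsection{A Tape Problem}

There is a fixed alphabet and a fixed symmetric set of rules, each replacing two consecutive letters by two letters, for which it is \PSPACE-complete to decide whether one string of length $N$ can be rewritten into another \cite[Theorem 1]{Wro18}.

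We place these strings in a hypercube $\{0,1\}^n$ with $n=O(\log N)$. If $b_1,b_2,\dots$ is a Gray code, then $(b_1,b_1),(b_2,b_1),(b_2,b_2),(b_3,b_2),\dots$ is an induced path. Write the $i$-th letter, marked with $i\bmod3$, on the $i$-th vertex of this path, and write blanks elsewhere. Identify these symbols with elements of $\F$.

A \emph{tape} is any function $T:\{0,1\}^n\to\F$. Two tapes are \emph{adjacent} if they are equal or related by one of the following moves.
\begin{itemize}[nosep]
\item \emph{Flip:} negate the first bit of every address.
\item \emph{Rotation:} shift the bits of every address cyclically by one place, in either direction.
\item \emph{Rewrite:} if $T(0^n)$ and $T(10^{n-1})$ are letters marked $i$ and $i+1$, apply a rule to them.
\end{itemize}
Flips and rotations can bring any oriented edge of the cube to $(0^n,10^{n-1})$, and can be undone. The path is induced and the marks orient it, so rewrites are exactly the applications of rules to the string. Hence it is \PSPACE-hard to decide whether a tape $T_t$ is reachable from a tape $T_s$.

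\subsection{Rank-One Directions and Minors}

\begin{lemma}[cf.\ \cite{Mao26}]\label{lem:space}
Let $|\F|=\Lambda^2$. For every finite set $I$, one can construct in polynomial time a list of $O_\F(|I|)$ matrices in $\F^{I\times I}$, each of rank at most one, with the following properties. Their span $Z_0$ contains all diagonal matrices, and a random member of the list has bias at most $6/(\Lambda-1)$ in $Z_0$.
\end{lemma}

\begin{proof}
Let $M$ be the least power of $\Lambda$ that exceeds $|I|$. The Garcia--Stichtenoth tower \cite{GS96} contains a curve of genus at most $M$ with a rational point $P_\infty$ and $(\Lambda-1)M$ further rational points. The evaluations of the Riemann--Roch spaces $\mathcal L(dP_\infty)$ at these points can be computed in polynomial time \cite{SAKSD01}.

Choose distinct points $P_a$, $a\in I$, among them. By Riemann--Roch there are $v_a\in\mathcal L(3MP_\infty)$ with $v_a(P_b)=\mathbf 1[a=b]$. Our list consists of the matrices $(v_a(P)v_b(P))_{a,b}$ for all $(\Lambda-1)M$ points $P$. The points $P_a$ give the diagonal matrix units. A nonzero functional on $Z_0$, evaluated on the list, gives the values of a nonzero function in $\mathcal L(6MP_\infty)$. Such a function has at most $6M$ zeros.
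\end{proof}

We take $I=\{1,\dots,n\}\uplus\{1',\dots,n'\}\uplus\{\alpha,\beta,*\}$, and write $E_a$ for the diagonal matrix unit at $a$. Put $R=|\F|$ and
\[
Z=Z_0^R,\qquad X=Z^2,\qquad \eta=8/(\Lambda-1).
\]
Then $|Z|$ is polynomial in $N$. The $R$ \emph{blocks} of a point of $Z$ are indexed by $\ZZ_R$. By default, functions on $Z_0$ are applied to block $0$, and matrices in $Z_0$ are placed in block $0$.

A random \emph{direction} in $Z_0$ is a random member of the list times a uniform scalar. A direction in $Z$ consists of $R$ independent directions in $Z_0$. A direction in $Z^d$, for $d\ge2$, is $(c_1s,\dots,c_ds)$, where $s$ is a direction in $Z$ and $c\in\F^d$ is uniform. Each of these distributions has bias at most $6/(\Lambda-1)+2/|\F|\le\eta$.

A \emph{mixed minor} of $z_1,\dots,z_d\in Z_0$ is a minor of a matrix in which each row is the corresponding row of a prescribed $z_i$. The empty minor is $1$. A linear combination of mixed minors is called \emph{determinantal}. Expanding along rows shows that this class is closed under translating or fixing an argument. Moving along a direction changes each mixed matrix by a multiple of one matrix of rank at most one. Therefore \emph{a determinantal function, applied to any one block, is affine along every direction.}

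\subsection{A Conditioning Lemma}

We need a version of the information-theoretic de Finetti theorem (cf.\ \cite{RT12,BH13}).

\begin{lemma}\label{lem:df}
For all $w,\ell$ and $\zeta>0$ there is an $m$ with the following property. Let $\tau_1,\dots,\tau_m$ be uniform in a finite set $\cT$, independent of one another and of a discrete random variable $\omega$. Let $B_1,\dots,B_m\in\{0,1\}^w$ be such that the pairs $A_i=(\tau_i,B_i)$ are exchangeable given $\omega$.

Then for some $j\le m-\ell$ and $h=(\omega,A_1,\dots,A_j)$, the law of $(h,A_{j+1},\dots,A_{j+\ell})$ is within total variation distance $\zeta$ of a law of the following form. The variable $h$ has its true distribution. Given $h$, the $\ell$ pairs are independent, and each has a uniform $\tau$ and an answer $B$ drawn from a distribution $\mathcal R_h(\cdot\mid\tau)$.
\end{lemma}

\begin{proof}
Let $D_i=\log_2|\cT|+w-\mathsf H(A_{i+1}\mid\omega,A_1,\dots,A_i)$. These numbers are nonnegative and, by exchangeability, nondecreasing. Their sum over $i<m$ is at most $mw$, so $D_i\le2w$ for $i\le m/2$. If $J\ell\le m/2$, then some $j<J\ell$ has $D_{j+\ell}-D_j\le2w/J$.

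Given $h$, the expected relative entropy of the next $\ell$ pairs from the product of their marginals is $\sum_{i<\ell}(D_{j+i}-D_j)\le2w\ell/J$. Moreover, $h$ carries at most $jw$ bits of information about the independent variables $\tau_{j+1},\dots,\tau_m$, so $\mathsf I(\tau_{j+1};h)\le jw/(m-j)$. Choose $J$ and then $m$ large, and apply Pinsker's inequality to both bounds.
\end{proof}

\section{\PSPACE-Hardness with a Small Alphabet}\label{sec:hard}

In this section we prove Theorem~\ref{thm:main}. Fix $k\ge3$, an integer $r\ge5$, and a field $\K$ of order $Q\ge4$. Put
\[
\xi=\begin{cases}Q^{4-r}&\text{if $k$ is odd},\\ Q^{4-r}+Q^{2-k}&\text{if $k$ is even}.\end{cases}
\]
\emph{In this section, the constants in $O(\cdot)$ depend only on $k$.} We give a reduction with alphabet size $Q^{r+O(1)}$ and soundness $2^{1-k}+O(\xi)$. For odd $k$, the theorem follows by taking $Q=4$ and $r$ as large as $q$ permits. For even $k$, take $r=k+2$ and $Q$ as large as $q$ permits. In both cases we may assume that $\xi$ is sufficiently small in terms of $k$.

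Choose $\F\supset\K$ so large that $\eta\le Q^{-2r}$. Let $\Tr:\F\to\K$ be the trace, and fix elements $\theta_j\in\F$, $j\in\ZZ_{2r}$, that are linearly independent over $\K$.

\subsection{States and a Local Decoder}

The \emph{tape of} a function $f:Z_0\to\F$ is $b\mapsto f(\sum_{i=1}^nb_iE_i)$.

\begin{definition}
A \emph{state} is a triple $\gamma=(o,f_1,f_2)$, with $o\in\ZZ_{2r}$ and $f_1,f_2:Z_0\to\F$, such that:
\begin{itemize}[nosep]
\item each $f_e$ is affine along all but an $\eta$ fraction of the directions;
\item $f_e(E_\alpha)=0$ and $f_e(E_\beta)=1$;
\item the tapes of $f_1$ and $f_2$ are adjacent.
\end{itemize}
An \emph{anchor} is a pair $\omega=(a,x)$ with $a\in\F^\times$ and $x=(x_1,x_2)\in X$. Let $e(j)=1$ for $0\le j<r$ and $e(j)=2$ for $r\le j<2r$. The \emph{word} of $\gamma$ at $\omega$ is
\[
W_\gamma(\omega)=\Bigl(\Tr\bigl(a\,\theta_j\,f_{e(j)}(x_{e(j)})\bigr)\Bigr)_{j=o,\dots,o+r-1}\in\K^r,
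\]
with indices taken modulo $2r$.
\end{definition}

The following lemma is proved in Section~\ref{sec:dec}. Its point is that the number of queries and the soundness do not depend on $r$, $Q$ or $\F$.

\begin{lemma}[Local decoder]\label{lem:dec}
There are absolute constants $w$ and $\zeta_0>0$, an integer $L=L(r,\F)$, and a polynomial-time decoder as follows. It receives an anchor $\omega=(a,x)$ and a uniform string $\tau$ from a set $\cT$ of polynomial size. The string includes a uniform \emph{hash vector} $c\in\K^r$. The decoder makes $w$ nonadaptive queries to two Boolean tables $H,H'$ on $\Omega=X\times Z^L$. Each query position belongs to a fixed table, and both tables are queried. It then rejects or outputs a bit. Call the outcome \emph{correct for $\gamma$} if it is the bit $\tr\langle c,W_\gamma(\omega)\rangle$.
\begin{enumerate}[label=(\alph*)]
\item (Uniformity) Given $\omega$ and $c$, each query is uniform in $\Omega$. The group $\K^\times$ acts on $\cT$ so that replacing $(a,\tau)$ by $(\kappa a,\kappa\tau)$ replaces each query $(p,Y)$ by $(p,\kappa Y)$.
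\item (Completeness) Each tape $T$ is the tape of a function $f_T$ such that, for adjacent $T_1,T_2$ and any $o$, the triple $\gamma=(o,f_{T_1},f_{T_2})$ is a state. We call such states \emph{honest}. For each of them, one can compute in polynomial time $\F$-valued functions $G(p,Y)$ and $G'(x,p,Y)$ that are linear in $Y$ and affine along all directions. With $H=\tr G$ and $H'=\tr G'(x,\cdot,\cdot)$, the outcome is always correct for $\gamma$.
\item (Soundness) Suppose that on $(\omega,H,H')$ the decoder rejects with probability at most $\zeta\le\zeta_0$. Then there is a state $\gamma(H)$ for which the outcome is correct with probability $1-O(\zeta)$. If $\widetilde H$ is another such table, for any anchor and second table, and $H+\widetilde H$ is $\zeta_0$-close to a constant, then $\gamma(\widetilde H)=\gamma(H)$.
\end{enumerate}
\end{lemma}

\subsection{The Reduction}

We reduce from the tape problem. The integers $\ell\le m$ depend only on $k$ and are chosen in the soundness analysis.

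\paragraph{Variables and Alphabet.}
A \emph{view} is a tuple $u=(\omega,\tau_1,\dots,\tau_m)$ of an anchor and $m$ strings. The group $\K^\times$ acts freely on views by acting on $a$ and on every string. The variables are its orbits. We write $\mu$ for the uniform measure on variables, and treat sets of variables as invariant sets of views.

A label consists of a sequence in $\K^{r+1}$, an orientation bit, and two \emph{sheets} in $\K^{wm}$. A sheet has one entry for each query position of each string. We regard the label as two \emph{registers}, each with a word and a sheet. The two words are the first $r$ and the last $r$ digits of the sequence, and the bit says which register has which. The alphabet has size $2Q^{r+1+2wm}$.

An assignment labels a fixed representative $u$ of each orbit. The view $\kappa u$ receives the same label with all entries from $\K$ multiplied by $\kappa$. The \emph{answers} of a register at a view are the traces $\tr$ of the entries of its sheet.

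\paragraph{Constraints.}
A constraint is sampled as follows, for $k$ players.
\begin{enumerate}
\item Choose a uniform $x^0\in X$ and a direction $x^1=(c_1s,c_2s)$. Declare each of $\ell$ \emph{rounds} to be \emph{free} or \emph{anchored} by a fair coin. For each round, choose a uniform point $(p^0,Y^0)$ and a direction $(p^1,Y^1)$ in $\Omega=Z^{2+L}$. A free round uses an independent direction. An anchored round uses the same $s$ as $x^1$, with fresh coefficients. All these choices form the \emph{frame}.

\item Choose uniform vectors $(a_i,b_i)\in\F^2$, $i\in[k]$, subject to having sum zero. Anchored rounds use this tuple, and each free round has its own independent tuple of this kind. Player $i$ gets the anchor
\[
\omega_i=\bigl(a_i,\;x^0+(b_i/a_i)x^1\bigr).
\]
In a round where its vector is $(a,b)$, it gets the query
\[
\bigl(p^0+(b/a)p^1,\;aY^0+bY^1\bigr).
\]
A vector with $a=0$ is first replaced by a fresh uniform vector with $a\ne0$. If this happens, the constraint is \emph{degenerate}. This has probability $O(\eta)$.

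\item For each round, player $i$ picks a random query position of $H$ if the round is free, and of $H'$ if it is anchored. It then picks a uniform string among those that, on anchor $\omega_i$, make its query at this position. To these $\ell$ \emph{planted} strings it adds $m-\ell$ uniform strings, and it orders all $m$ at random. This gives its view $u_i$.

\item A round \emph{passes} for a register if the $k$ answers at the chosen positions sum to zero, and the decoder, run on the answers, rejects none of the round's $k$ planted strings. A register \emph{passes} if
\begin{itemize}[nosep]
\item all rounds pass;
\item its words $W_1,\dots,W_k$ at $u_1,\dots,u_k$ sum to zero;
\item on each planted string of each player $i$, the decoder outputs $\tr\langle c,W_i\rangle$.
\end{itemize}
The constraint is satisfied if it is degenerate or if one of the two registers passes.
\end{enumerate}
By Lemma~\ref{lem:dec}(a), each $u_i$ is uniform. Its strings are also independent of the tuple of all $k$ anchors. The sampling makes a constant number of uniform choices from sets of polynomial size, and only constantly many different sizes occur. So the distribution can be written as a list of polynomial length.

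\paragraph{Beginning and End of the Sequence.}
Suppose that $\gamma,\gamma'$ are honest and that, at every anchor, the last $r-1$ digits of $W_\gamma$ are the first $r-1$ digits of $W_{\gamma'}$. Then we can \emph{store} them in the two registers, in either order. The register of $\gamma$ gets the word $W_\gamma(\omega)$ and the values of $\Tr G$ and $\Tr G'(x,\cdot,\cdot)$ at the queries. This respects the action of $\K^\times$, since words are linear in $a$ and $G,G'$ are linear in $Y$.

The assignment $\psi_s$ stores $(0,f_{T_s},f_{T_s})$ in the first register and $(1,f_{T_s},f_{T_s})$ in the second. Define $\psi_t$ in the same way from $T_t$.

\paragraph{Completeness Analysis.}
Suppose one register holds the same honest state at every variable. Given the frame, the word at an anchor is additive in the vector $(a,b)$, because $f_1,f_2$ are affine along the line. The same is true of
\[
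G\bigl(p^0+(b/a)p^1,\,aY^0+bY^1\bigr)=a\,G\bigl(p^0+(b/a)p^1,\,Y^0+(b/a)Y^1\bigr).
\]
It is also true of $G'$ in an anchored round, since there $(x^1,p^1,Y^1)$ is a direction. So this register passes every nondegenerate constraint, whatever the other register contains.

Now suppose that $T_t$ is reachable from $T_s$. Starting from $(0,f_{T_s},f_{T_s})$, repeatedly increase $o$ by one. At $o=0$ the word does not involve $f_2$, so on leaving $o=0$ we may replace $f_2$ by the encoding of the next tape. On leaving $o=r$ we may replace $f_1$ in the same way. Repeating tapes as needed, we obtain honest states $\gamma_0,\dots,\gamma_{J+1}$ with $2r\mid J$. Consecutive states can be stored together, and the first and last pairs give $\psi_s$ and $\psi_t$.

We pass from the pair $\gamma_j,\gamma_{j+1}$ to the pair $\gamma_{j+1},\gamma_{j+2}$ one variable at a time, keeping $\gamma_{j+1}$ in its register. Every assignment on the way has value $1$.

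\subsection{Soundness Analysis}

Suppose that $T_t$ is not reachable from $T_s$. A state is \emph{good} if its two tapes are reachable from $T_s$, and \emph{bad} if neither is. Every state is good or bad. We state three lemmas, use them to finish the analysis, and prove them afterwards. Let $c_k=2^{1-k}/3$.

\begin{lemma}[Mixing]\label{lem:mix}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item For $i\ne j$ and real functions $\phi,\phi'$ on views,
$|\Cov(\phi(u_i),\phi'(u_j))|\le\eta\sqrt{\Var(\phi)\Var(\phi')}$. The same holds for two players' queries in a free round.
\item Let $A_+,A_-$ be disjoint sets of variables, each of measure at most $1/2$, and let $\beta=1-\mu(A_+\cup A_-)$. Then
\[
\Pr[\text{all $u_i\in A_+$, or all $u_i\in A_-$}]\le2^{1-k}-c_k\beta+O(\xi).
\]
\end{enumerate}
\end{lemma}

Summing part (a) over single variables shows that only an $O(\eta)$ fraction of the constraints repeat a variable. These constraints can be deleted at the end without affecting our bounds.

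For an assignment and a state $\gamma$, let $N_\gamma$ be the set of variables at which one of the two words equals $W_\gamma(\omega)$.

\begin{lemma}[List decoding]\label{lem:list}
For every $\delta>0$ there are $\ell,m,K$, depending only on $k$ and $\delta$, such that the following holds if $\eta$ is small enough in terms of $k$ and $\delta$. Every assignment has a list of at most $K$ states such that
\[
\Pr[\text{the constraint is satisfied, and no listed $\gamma$ has $u_1,\dots,u_k\in N_\gamma$}]\le\delta.
\]
\end{lemma}

A \emph{window} of $\gamma$ is a function that maps $\omega$ to a fixed interval of digits of $W_\gamma(\omega)$. A \emph{predictor} of length $\lambda$ is a tuple $P=(F_1,\dots,F_{k-1})$ of windows of length $\lambda$. It is \emph{good} or \emph{bad} if all its windows come from states of that kind, and \emph{mixed} otherwise. Define the random variable
\[
P(\omega)=\sum_{i<k}F_i(\omega_i),
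\]
where the anchors come from a fresh random constraint conditioned on $\omega_k=\omega$.

\begin{lemma}[Separation]\label{lem:sep}
If $P=(F,\dots,F)$, then $\Pr[P(\omega)=F(\omega)]\ge1-O(\eta)$ for every $\omega$. Moreover, for predictors of length $\lambda$, each of the following is at most $Q^{-\lambda}+O(\eta)$:
\begin{enumerate}[label=(\alph*),nosep]
\item $\E_\omega\max_y\Pr[P(\omega)=y]$, if $P$ is mixed;
\item $\Pr[P(\omega)=P'(\omega)]$ for a uniform $\omega$, if $P$ is good and $P'$ is bad;
\item $\Pr[\sum_{i=1}^kP_i(\omega_i)=0]$ for a random constraint, if no $P_i$ is mixed and both kinds occur.
\end{enumerate}
\end{lemma}

Apply Lemma~\ref{lem:list} with $\delta=c_k^2/(2k^2)$, and put $\nu=c_k/(4k(3K)^{k-1})$. A value $y$ is \emph{popular} for $P$ at $\omega$ if $\Pr[P(\omega)=y]\ge\nu$. The \emph{core} of a word is obtained by deleting one digit at each end, and its \emph{inner core} by deleting two.

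Let $\cG$ be a set of at most $K$ states, all good or all bad. For a given assignment, let $S(\cG)$ be the set of variables that have a core which is popular, at their anchor, for some predictor made of windows of states in $\cG$. This condition is invariant under $\K^\times$. By the first assertion of Lemma~\ref{lem:sep}, $N_\gamma\subseteq S(\cG)$ for every $\gamma\in\cG$.

Both inner cores of a label lie inside both of its cores. So at a variable in $S(\cG)$, \emph{each} inner core is popular for one of the at most $(5K)^{k-1}$ predictors of length $r-4$ made from $\cG$. Let $\cG_+$ be good and $\cG_-$ be bad, and write $S_\pm=S(\cG_\pm)$. Apply parts (b) and (c) of Lemma~\ref{lem:sep}, with a union bound over predictors and a loss of $1/\nu$ for each popular value. For a constant $C=C(k)$, we get
\begin{gather}
\mu(S_+\cap S_-)\le C\xi,\label{eq:overlap}\\
\Pr[\text{a register passes, and the $u_i$ all lie in $S_+\cup S_-$ but not all in one of the two}]\le C\xi.\label{eq:cross}
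\end{gather}

Call an assignment \emph{good} if $\mu(S(\cG))>1/2+(C+1)\xi$ for some set $\cG$ of at most $K$ good states. Define \emph{bad} assignments in the same way. Then $\psi_s$ is good and $\psi_t$ is bad. One variable has measure less than $\xi$, so by \eqref{eq:overlap} a good and a bad assignment differ in more than one variable. Hence every sequence from $\psi_s$ to $\psi_t$ contains an assignment that is neither. The next claim completes the proof of Theorem~\ref{thm:main}.

\begin{claim}
An assignment that is neither good nor bad has value at most $2^{1-k}+O(\xi)$.
\end{claim}

\begin{proof}
Split the list from Lemma~\ref{lem:list} into its good part $\cG_+$ and its bad part $\cG_-$. Put
\[
N_\pm=\bigcup_{\gamma\in\cG_\pm}N_\gamma\subseteq S_\pm,\qquad
\beta_0=1-\mu(N_+\cup N_-),\qquad
D=V\setminus(S_+\cup S_-),\qquad \beta=\mu(D).
\]
The sets $S_\pm$ have measure at most $1/2+O(\xi)$ and overlap in measure $O(\xi)$. After discarding measure $O(\xi)$, Lemma~\ref{lem:mix}(b) applies both to $N_\pm$ and to $S_\pm$.

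Applied to $N_\pm$, it bounds the value by $2^{1-k}-c_k\beta_0+\delta+O(\xi)$. We may therefore assume that $\beta_0\le\delta/c_k$. Each satisfied nondegenerate constraint falls into one of four cases.
\begin{description}
\item[Case I:] All $u_i$ lie in $S_+$, or all lie in $S_-$. This has probability at most $2^{1-k}-c_k\beta+O(\xi)$.
\item[Case II:] All $u_i$ lie in $S_+\cup S_-$, but not as in Case I. By \eqref{eq:cross}, this contributes $O(\xi)$.
\item[Case III:] One $u_i$ lies in $D$ and another lies outside $N_+\cup N_-$. By Lemma~\ref{lem:mix}(a), this has probability at most $k^2(\beta\beta_0+\eta)\le c_k\beta/2+O(\xi)$.
\item[Case IV:] One view, say $u_k$, lies in $D$, and the others lie in $N_+\cup N_-$. At each of the others, both cores are windows of a listed state. So the core of the passing register at $u_k$ equals $\sum_{i<k}F_i(\omega_i)$ for one of at most $(3K)^{k-1}$ predictors $P$. Given $u_k$, this sum is distributed as $P(\omega_k)$.

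A mixed $P$ contributes $O(\xi)$, by Lemma~\ref{lem:sep}(a). A good or bad $P$ contributes at most $\nu\beta$, because cores in $D$ are not popular. Summing over the $k$ players, the two registers and the predictors gives at most $c_k\beta/2+O(\xi)$.
\end{description}
When the four bounds are added, the terms in $\beta$ cancel.
\end{proof}

\subsection{Proofs of the Three Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Condition on the frame. Let $v_i$ collect all vectors of player $i$, before any replacement. The $v_i$ are uniform in a vector space $\mathbb V$, subject to having sum zero. Every player obtains its view from $v_i$ by the same procedure, using private randomness. Hence any $k-1$ views are independent and identically distributed, given the frame.

For a function $\phi$ on views, let $\bar\phi(v)=\E[\phi(u_i)\mid\text{frame},\,v_i=v]$, and let $M_\phi$ be the mean of $\bar\phi$ on $\mathbb V$. Once the kinds of the rounds are fixed, the frame consists of independent random lines. One line carries the anchor and all anchored rounds, and each free round has a line of its own. The view is generated from the points with parameters $b/a$ on these lines, together with independent randomness that includes the scalars $a$. These parameters are uniform and independent. So \eqref{eq:var} gives $\Var(M_\phi)\le\eta\Var(\phi)$.

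Since $k\ge3$, the covariance in (a) equals $\Cov(M_\phi,M_{\phi'})$, and Cauchy--Schwarz proves the bound. The same argument applies to the queries of a free round.

For (b), let $\phi$ be $\pm1$ on $A_\pm$. On the set $D$ of remaining variables, let it be a constant in $[-1,1]$ chosen so that $\E\phi=0$. Write $M=M_\phi$, so that $\E M^2\le\eta$, and let
\[
\Pi=\prod_{i=1}^k\frac{1+\phi(u_i)}2+\prod_{i=1}^k\frac{1-\phi(u_i)}2
=2^{1-k}\sum_{|J|\text{ even}}\ \prod_{i\in J}\phi(u_i).
\]
This is nonnegative and equals $1$ on the event in (b). So that event has probability at most $\E\Pi-\E[\Pi\cdot\mathbf 1_D(u_k)]$.

The characters of $\mathbb V$ are $\chi_\lambda=(-1)^{\tr\circ\lambda}$, for $\K$-linear maps $\lambda:\mathbb V\to\K$. Let $\hat\phi(\lambda)$ be the Fourier coefficients of $\bar\phi$. The function $\phi$ is invariant under $\K^\times$, and the sampling of a view commutes with this action. Hence $\hat\phi(\kappa\lambda)=\hat\phi(\lambda)$ for $\kappa\in\K^\times$. Also, $\sum_{\kappa\in\K}\hat\phi(\kappa\lambda)$ is the mean of $\bar\phi$ on $\ker\lambda$ when $\lambda\ne0$. Therefore
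\begin{equation}\label{eq:fourier}
|\hat\phi(\lambda)|\le\frac2{Q-1}\qquad(\lambda\ne0).
\end{equation}

Given the frame, a proper subset $J\subset[k]$ contributes $M^{|J|}$ to the sum in $\Pi$. The set $J=[k]$ occurs only when $k$ is even. It contributes $\sum_\lambda\hat\phi(\lambda)^k\le M^2+O(Q^{2-k})$, by \eqref{eq:fourier} and Parseval. Thus $\E\Pi\le2^{1-k}+O(\xi)$.

Next condition on the frame, $v_k$ and $u_k$. For either sign,
\[
\E\prod_{i<k}\frac{1\pm\phi(u_i)}2
=2^{1-k}\Bigl(1+O(|M|)+(\pm1)^{k-1}\sum_{\lambda\ne0}\hat\phi(\lambda)^{k-1}\chi_\lambda(v_k)\Bigr).
\]
If $k\ge4$, the last sum has absolute value at most $2/3$, again by \eqref{eq:fourier} and Parseval. If $k=3$, its coefficients are nonnegative and constant on the orbits of $\K^\times$. The average of $\chi_\lambda(v_k)$ over an orbit is at least $-1/(Q-1)$, so the sum is at least $-1/3$. In both cases the expectation is at least $c_k-O(|M|)$. The two factors $(1\pm\phi(u_k))/2$ sum to one, so $\E[\Pi\cdot\mathbf 1_D(u_k)]\ge c_k\beta-O(\sqrt\eta)$. Finally, $\sqrt\eta\le\xi$.
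\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
We treat one register at a time and take the union of the two lists. Let $\zeta$ be small in terms of $k$ and $\delta$. Choose $\ell$ so that $(1-\zeta)^\ell$ and $e^{-\ell/8}$ are at most $\zeta$, and take $m$ from Lemma~\ref{lem:df}. We may assume that $\eta$ and the probability of degeneracy are at most $\zeta$.

\paragraph{An ideal experiment.}
A player orders its strings at random, so its pairs of strings and answers are exchangeable given its anchor. Lemma~\ref{lem:df} defines the player's \emph{type} $h_i$, which consists of $\omega_i$ and $j$ of its unplanted pairs.

In the \emph{ideal experiment}, each player draws $h_i$ given only $\omega_i$. It then answers its planted strings independently according to $\mathcal R_{h_i}$. In both experiments, the players act independently given their anchors and planted strings. Switching one player at a time therefore changes the joint law of the frame, vectors, positions, planted strings, types and planted answers by at most $k\zeta$ in total variation. We first work in the ideal experiment.

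\paragraph{Decoding a type.}
Call $h$ \emph{sound} if there are tables $H,H'$ with the following property. For a uniform string $\tau$, with probability at least $1-(8w+1)\zeta$, the answers drawn from $\mathcal R_h(\cdot\mid\tau)$ agree with the tables and the decoder does not reject. For each sound $h$, fix such tables and put $\gamma(h)=\gamma(H)$.

Condition on $x^0,x^1,s$, the vectors that define the anchors, and the types. The rounds are now independent and identically distributed. If a round passes with probability less than $1-\zeta$, then all rounds pass with probability at most $\zeta$. Suppose instead that it passes with probability at least $1-\zeta$.

Given the kind of the round and the query of player $i$, that player's position and answer are independent of the sum of the other answers. Define the tables at this query to be the more likely value of that sum. A round of either kind fails with probability at most $2\zeta$, so the answer differs from the table with probability at most $4\zeta$. A union bound over the positions shows that $h_i$ is sound.

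Let $H_i$ be the first table fixed for $h_i$. On the queries $q_1,\dots,q_k$ of a free round, $\sum_iH_i(q_i)=0$ with probability $1-O(\zeta)$. The queries are exchangeable, so this also holds with $q_1$ and $q_2$ swapped. Adding the two equations shows that $H_1+H_2$ takes equal values at $q_1$ and $q_2$ with probability $1-O(\zeta)$. By Lemma~\ref{lem:mix}(a), it is $O(\zeta)$-close to a constant. Lemma~\ref{lem:dec}(c) gives $\gamma(h_1)=\gamma(h_2)$, and the same holds for all other pairs.

\paragraph{The list.}
Let $p_\gamma(\omega)$ be the probability that the type at $\omega$ is sound and decodes to $\gamma$, and let $\bar p_\gamma=\E_\omega p_\gamma(\omega)$. List the at most $1/\zeta$ states with $\bar p_\gamma\ge\zeta$. By Lemma~\ref{lem:mix}(a), the probability that $h_1$ and $h_2$ decode to the same unlisted state is at most
\[
\sum_{\gamma\text{ unlisted}}(\bar p_\gamma^2+\eta\bar p_\gamma)\le\zeta+\eta.
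\]
Combine this with Lemma~\ref{lem:dec}(c) and Markov's inequality. Outside an event of probability $O(\zeta)$, the following holds whenever all rounds pass: all types decode to one listed state $\gamma$, and each player has fewer than $\ell/4$ planted strings whose outcome is not correct for $\gamma$. This statement transfers to the real experiment at a cost of $k\zeta$.

\paragraph{The words.}
In the real experiment, when $h_2$ is sound, put
\[
\Delta=W_2+\dots+W_k+W_{\gamma(h_2)}(\omega_1).
\]
By Lemma~\ref{lem:dec}(a), the hash vectors in the planted strings of player $1$ are uniform, and are independent of one another and of $\Delta$. If $\Delta\ne0$, then at least $\ell/4$ of them have $\tr\langle c,\Delta\rangle=1$, except with probability $e^{-\ell/8}$.

Suppose that the register passes and all types decode to $\gamma$. Then $\Delta=W_1+W_\gamma(\omega_1)$, so on each such string the outcome is not correct for $\gamma$. Hence $W_1=W_\gamma(\omega_1)$, outside an event of probability $O(\zeta)$. The same argument applies to every player. For small $\zeta$ the total error is at most $\delta$.
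\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Given $\omega_k$, with probability $1-O(\eta)$ the constraint is nondegenerate and the functions $f_e$ of the states involved are affine along the line of the anchors. Each window is then additive in $(a,b)$. This proves the first assertion.

Fix a nonzero $c\in\K^\lambda$, and let $\chi(y)=(-1)^{\tr\langle c,y\rangle}$. For a window $F$ of $(o,f_1,f_2)$, we have
\[
\chi(F(a,x))=(-1)^{\tr(a\phi_F(x))},\qquad \phi_F(x)=A_1f_1(x_1)+A_2f_2(x_2).
\]
Here $(A_1,A_2)\ne(0,0)$, because the $\theta_j$ are independent over $\K$.

Let $F'$ be another window, and suppose that $\phi_F=\phi_{F'}$. Then each function $A_ef_e+A'_ef'_e$ is constant. Evaluating at $E_\alpha$ and $E_\beta$ shows that the constant is zero and that $A_e=A'_e$. So $f_e=f'_e$ for some $e$. In particular, $\phi_F\ne\phi_{F'}$ if one window is good and the other is bad.

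We claim that if $\phi_F\ne\phi_{F'}$, then
\begin{equation}\label{eq:char}
\bigl|\E_\omega\,\chi(F(\omega)+F'(\omega))\bigr|=O(\eta),\qquad
\E\,\bigl|\E[\chi(F(\omega_1)+F'(\omega_2))\mid\omega_3,\dots,\omega_k]\bigr|=O(\eta).
\end{equation}
By Lemma~\ref{lem:dist} below, the two functions differ at all but $3\eta$ of the points. Averaging over $a$ gives the first bound. With probability $1-O(\eta)$, both functions are affine on the line and differ at $x^0$. They then define distinct linear forms in $(a,b)$. Given the vectors of players $3,\dots,k$, the vector of player $1$ is uniform and that of player $2$ is a translate of it. This gives the second bound.

Now regard $\E\,\chi(P(\omega))$ as a function of $\omega$. If the $\phi_{F_i}$ are not all equal, it is $O(\eta)$-close to zero in $L^1$, by \eqref{eq:char}. This is always the case for a mixed predictor. If they are all equal, additivity makes it $O(\eta)$-close to $\chi(F_1(\omega))$. Applying \eqref{eq:char} once more, every nontrivial character has expectation $O(\eta)$ on $P(\omega)+P'(\omega)$ in (b) and on the sum in (c). Fourier inversion on $\K^\lambda$ gives all three bounds.
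\end{proof}

\section{Construction of the Local Decoder}\label{sec:dec}

In this section we prove Lemma~\ref{lem:dec}. \emph{All constants in $O(\cdot)$ are now absolute}, and $\eta$ is smaller than a suitable absolute constant. Recall that $1/|\F|\le\eta$.

\subsection{Distance and Local Testing}

Call a function $g:X\to\F^L$ \emph{regular} if it is affine along at least $99\%$ of the directions.

\begin{lemma}\label{lem:dist}
A nonzero vector-valued function on $X$ that is affine along at least half of the directions vanishes on at most a $3\eta$ fraction of $X$.
\end{lemma}

\begin{proof}
Those directions have bias at most $2\eta$. Let the support have density $\rho>0$. On a line in such a direction, the support has density $0$ or at least $1-1/|\F|$. So \eqref{eq:var} gives $\rho(1-1/|\F|)\le\rho^2+2\eta\rho$.
\end{proof}

The \emph{line test} picks a point $p$, a direction $s$, and distinct $t_1,t_2\in\F$. It checks that $g(p)$ is the value obtained by affine interpolation from $g(p+t_1s)$ and $g(p+t_2s)$.

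\begin{lemma}\label{lem:ltc}
If the line test rejects $g$ with probability $\delta$, then $g$ is $O(\delta)$-close to a regular function.
\end{lemma}

\begin{proof}
Let $b_s(p)$ be the rejection probability given $p$ and $s$. Put $\delta_s=\E_pb_s(p)$ and $c=1/400$.

\paragraph{One correction step.}
Suppose that the directions are drawn from a distribution of bias at most $2\eta$, that $\delta_s\le c$ always, and that $\E_s\delta_s=\delta$. We find a function that is $O(\delta)$-close to $g$ and is rejected with probability $O(\eta\delta)$.

For $d\in\{2,3\}$, consider $g$ on a grid $p+\sum_{i=1}^dt_is_i$, as a function of $t\in\F^d$. Let $\beta_i$ be the average of $b_{s_i}$ on the grid. This function is $4\sum_i\beta_i$-close to a \emph{multi-affine} function, meaning one that is affine in each $t_i$. To see this, pick two distinct random values on each axis and interpolate from the $2^d$ corners. The interpolant is right at a random point unless one of $2^d-1$ line tests fails. Each of these tests is uniformly distributed in the grid, and at most four use any one axis.

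Distinct multi-affine functions differ on more than half of $\F^d$. If some multi-affine function is at distance less than $1/4$ from $g$ on the grid $(p;s_1,s_2)$, let $A(p;s_1,s_2)$ be its value at $t=0$. Otherwise leave $A$ undefined. This definition is symmetric in $s_1,s_2$. On each line in direction $s_1$, the function $A(\cdot;s_1,s_2)$ is either affine or nowhere defined.

Choose $p,s_1,s_2,s_3$ at random. Consider the average of each $b_{s_i}$ over the cube, and over its faces $(p;s_1,s_2)$ and $(p;s_1,s_3)$. Each of these includes an average along a direction independent of $s_i$. Given $s_i$, it therefore has mean $\delta_{s_i}\le c$ and variance at most $2\eta\delta_{s_i}$. By Chebyshev's inequality, all these averages are at most $2c$, except with probability $O(\eta\delta)$.

In that case $g$ is $24c$-close on the cube to a multi-affine function $P$. Apply the line test at a random point of either face, in the remaining direction. The two other points of the test are uniform in the cube, so $g$ is $50c$-close to $P$ on the face. As $50c<1/4$, we get $A(p;s_1,s_2)=P(0)=A(p;s_1,s_3)$.

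Using this twice, $A(p;s_1,s_2)$ and $A(p;s_3,s_4)$ are defined and equal, except with probability $O(\eta\delta)$. Fix $s_3,s_4$ for which this bound holds, and let $\tilde g(p)=A(p;s_3,s_4)$, or $0$ where this is undefined. Since $A(\cdot;s_1,s_2)$ is affine along $s_1$, the test rejects $\tilde g$ with probability $O(\eta\delta)$. The interpolation bound for $d=2$ shows that $g(p)=A(p;s_1,s_2)$ except with probability $O(\delta)$. So $\tilde g$ is $O(\delta)$-close to $g$.

\paragraph{Iteration.}
We may assume that $\delta\le c/200$, since otherwise the zero function will do. Repeatedly discard the directions with $\delta_s>c$, and then apply the correction step with the remaining directions. Discarding does not increase the rejection probability, and each correction at least halves it. By Markov's inequality, the directions ever discarded have total measure at most $2\delta/c\le1/100$. So the bias stays below $2\eta$.

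The rejection probability can take only finitely many values, so it reaches zero. The final function is regular, and the distances moved sum to $O(\delta)$.
\end{proof}

\subsection{Determinantal Certificates}

For $J\subseteq I$, let $U_J$ be the span of the matrices $E_a$ with $a\in J$.

\begin{lemma}\label{lem:cert}
Let $\phi$ be a linear combination of minors of $z\in Z_0$.
\begin{enumerate}[label=(\alph*)]
\item There is a determinantal function $C$ such that, for all $x,z,y\in Z_0$,
\[
C(x,z,y+z+x)=C(x,z,y)+\phi(z)+\phi(x).
\]
\item If $\phi$ vanishes on $U_J$, there is a determinantal function $C$ such that, for all $z,y\in Z_0$ and $u\in U_J$,
\[
C(z,y+z+u)=C(z,y)+\phi(z).
\]
\end{enumerate}
If the minors in $\phi$ avoid row and column $*$, then so do those in $C$.
\end{lemma}

\begin{proof}
For (a), consider one minor. For each of its rows, form the mixed minor that takes the earlier rows from $x$, this row from $y$, and the later rows from $z$. The sum of these is linear in $y$. At $y=z+x$, it telescopes to the sum of the values of the minor at $z$ and at $x$. Now extend linearly.

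For (b), consider a minor with row set $A$ and column set $B$. Unless $A=B\subseteq J$, one of its rows vanishes identically on $U_J$. The minors with $A=B\subseteq J$ restrict to distinct multilinear monomials on $U_J$, so their coefficients in $\phi$ are zero. In every other minor, take one such vanishing row from $y$ instead of $z$. The resulting $C$ is linear in $y$, with $C(z,u)=0$ and $C(z,z)=\phi(z)$.
\end{proof}

These certificates are sound even when $C$ and $\phi$ are arbitrary functions. Putting $z=u$ in the identity in (b) gives $\phi(u)=0$. Likewise, for fixed $x$ and $b$, the identity $C(z,y+z+x)=C(z,y)+\phi(z)+b$ forces $\phi(x)=b$.

\subsection{Proof of Lemma~\ref{lem:dec}}

The tables $H,H'$ are meant to encode functions $g,g':X\to\F^L$. We write points of $X$ as $p=(z,y)$.

\paragraph{Identities.}
A \emph{symmetry} is an affine bijection of $X$ whose linear part preserves the distribution of directions. Translations, the map $(z,y)\mapsto(z,y+z)$, and the cyclic shift of the blocks are symmetries. A \emph{term} is a linear image of $g\circ\sigma$ or $g'\circ\sigma$, for a symmetry $\sigma$. An \emph{identity} is a statement
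\[
\Phi(p+u)=\Psi(p)\qquad\text{for all }p\in X,\ u\in U.
\]
Here $U$ is a subspace, and each of $\Phi,\Psi$ is a sum of at most five terms and a known function that is affine along all directions. Identities may be vector-valued, so a single identity can cover any number of components.

The function $g$ has the following components: $g_{o,e}$ for $o\in\ZZ_{2r}$ and $e\in\{1,2\}$; copies $f_{e,j}$ for $j\in\ZZ_R$; two helpers $h_1,h_2$; and $O(1)$ certificates. Put $f_e=\sum_og_{o,e}$. The function $g'$ has components $g'_{o,e}$, padded to length $L$. Conditions on values and on vanishing are expressed as identities by means of Lemma~\ref{lem:cert}, each with its own certificate. The \emph{common conditions} are as follows.
\begin{enumerate}[label=(C\arabic*)]
\item The components $g_{o,e},h_1,h_2$ depend only on block $0$ of $z$. This is invariance under a subspace.
\item $f_{e,0}=f_e$, and $f_{e,j+1}$ is $f_{e,j}$ composed with the cyclic shift. Thus $f_{e,j}$ is $f_e$ applied to block $j$.
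\item $f_e(E_\alpha)=0$ and $f_e(E_\beta)=1$.
\item With $x=(x_1,x_2)$ taken from the anchor, the following functions are constant:
\[
\Phi_{o,e}(z,y)=g_{o,e}(z,y)+g'_{o,e}(z,y+z+x_e)+g'_{o,e}(z,y).
\]
Putting $z=x_e$ shows that the constant is $g_{o,e}(x_e)$.
\end{enumerate}
Let $U=U_{\{1,\dots,n\}}$ and $U'=U_{\{1',\dots,n'\}}$. For a tape $T$ with multilinear extension $\sum_Ac_A\prod_{i\in A}b_i$, let $P_T(M)=\sum_Ac_A\det M_{A,A}$. A \emph{program} consists of the common conditions and one of the following.
\begin{description}
\item[Equality:] $f_1+f_2$ vanishes on $U$.
\item[Flip:] $f_1(z+E_1)+f_2(z)$ vanishes on $U$.
\item[Rewrite:] For a specified marked rule, $f_1(0)$ and $f_1(E_1)$ are its two old symbols, and $f_1+f_2+P_\Delta$ vanishes on $U$. Here $\Delta$ is the tape, supported on two cells, that records the change.
\item[Rotation:] The function $h_1$ is invariant under the span of the $E_i+E_{i'}$, and $h_2$ under the span of the $E_{i+1}+E_{i'}$, with indices modulo $n$. Moreover, $f_1+h_1$ and $f_2+h_2$ vanish on $U$, and $h_1+h_2$ vanishes on $U'$. A second program exchanges $f_1$ and $f_2$.
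\end{description}
There are $O(1)$ programs, each with $O(1)$ identities. Each implies that the tapes of $f_1$ and $f_2$ are adjacent. For a rotation, this is because
\[
f_1\Bigl(\sum b_iE_i\Bigr)=h_1\Bigl(\sum b_iE_{i'}\Bigr)=h_2\Bigl(\sum b_iE_{i'}\Bigr)=f_2\Bigl(\sum b_iE_{i+1}\Bigr).
\]

\paragraph{The Decoder.}
For $v\in\F^L$, let $\iota(v)\in Z^L$ have the matrix $v_lE_*$ in every block of its $l$-th coordinate. To \emph{read} $\tr\langle v,g(p)\rangle$, the decoder picks a fresh uniform mask $Y$ and computes
\[
H(p,Y)+H(p,Y+\iota(v)).
\]
It reads $g'$ from $H'$ in the same way. To check an equation between vectors, it checks the trace of the inner product with a uniform vector, which takes one read for each term. The decoder performs the following steps.
\begin{enumerate}
\item Check that $H(p,Y)+H(p,Y')=H(p,Y+Y')$ for uniform $p,Y,Y'$. Do the same for $H'$.
\item Run the line test on $g$ and on $g'$.
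\item Test each identity of each program a large absolute number of times, at uniform $p$ and $u$. Reject unless some program passes all its tests.
\item Pick a uniform $p$ and a uniform subset $J\subseteq\ZZ_{2r}$. Read a uniform linear combination of the $g_{o,e}(p)$ with $o\in J$, and another of those with $o\notin J$. Reject if both bits are $1$.
\item For a uniform $p$ and the hash vector $c$, read and output
\[
\tr\Bigl(a\sum_{o\in\ZZ_{2r}}\sum_{i=0}^{r-1}c_i\,\theta_{o+i}\,\Phi_{o,e(o+i)}(p)\Bigr).
\]
\end{enumerate}
This takes $O(1)$ reads. Given $\omega$ and $c$, each read is at a uniform point and has an independent uniform mask. Let $\kappa\in\K^\times$ multiply all masks and all uniform coefficient vectors in steps 1--5, and fix $c$ and all remaining choices. Together with $a\mapsto\kappa a$, this multiplies the second part of every query by $\kappa$. This proves part (a).

\paragraph{Completeness.}
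Let $B_1$ be the $n\times I$ matrix whose columns $i$ and $i'$ are the $i$-th unit vector, and whose other columns are zero. Define $B_2$ in the same way, using columns $i+1$ and $i'$. Put
\[
f_T(z)=P_T(B_1zB_1^{\mathsf T})+T(0^n)\,z_{\alpha\alpha}+(T(0^n)+1)\,z_{\beta\beta}.
\]
By Cauchy--Binet, this is a combination of minors that avoid $*$. It satisfies (C3), and on $U$ it is the multilinear extension of $T$.

For an honest state $(o,f_{T_1},f_{T_2})$, let $g_{o,e}=f_{T_e}$, and let the components with other offsets be zero. For a rotation, take $h_j(z)=P_{T_1}(B_jzB_j^{\mathsf T})$, with $T_2$ in place of $T_1$ for the second program. Define the copies by (C2), and take the certificates and $g'$ from Lemma~\ref{lem:cert}. Unused components are zero. Then the appropriate program holds. Each component of $g$ is determinantal in one block, and each component of $g'$ is determinantal jointly in $(x,z,y)$.

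To define $G$, border each mixed minor in the $l$-th component of $g$ with row and column $*$. Take the new row from the same block of $Y_l$, and sum over $l$. The result is linear in $Y$ and affine along all directions. At $Y=\iota(v)$, the new row is zero except for the entry $v_l$ in column $*$. Hence $G(p,\iota(v))=\langle v,g(p)\rangle$. Define $G'$ from $g'$ in the same way.

All reads are now exact, all checks pass, and step 5 outputs $\tr\langle c,W_\gamma(\omega)\rangle$. Since $2^n$ is polynomial in $N$, everything can be computed in polynomial time. This proves part (b).

\paragraph{Soundness.}
The distance of a Boolean function from the $\F_2$-linear functions is at most its rejection probability in the linearity test \cite{BLR93,BCHKS96}. So by step 1, the tables $H(p,\cdot)$ are at average distance at most $\zeta$ from linear functions. The restrictions of these linear functions to $\iota(\F^L)$ define $g(p)$. A read at a uniform point then errs with probability at most $2\zeta$. Define $g'$ likewise.

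By step 2 and Lemma~\ref{lem:ltc}, we may replace $g$ and $g'$ by regular functions, and each read still errs with probability $O(\zeta)$. By Lemma~\ref{lem:dist}, distinct regular functions give different values of $\tr\langle v,g(p)\rangle$ on at least a quarter of the pairs $(p,v)$. Adding a constant to $H$ does not change a read. So for small $\zeta_0$, the function $g$ is determined by $H$, and it is the same for $\widetilde H$.

Consider an identity $\Phi(p+u)=\Psi(p)$. The set of $u$ for which it holds at every $p$ is either empty or a coset of an additive subgroup. If the identity is false, it therefore fails for at least half of the $u$. For each such $u$, the difference of the two sides is affine along $90\%$ of the directions, so it is nonzero on at least half of $X$. With exact reads, one test thus detects a false identity with probability at least $1/8$. If every program contained a false identity, step 3 would reject with probability at least $1/2-O(\zeta)$. Hence some program holds exactly.

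Suppose that two different offsets $o$ had nonzero components. The set $J$ separates them with probability $1/2$, and both are nonzero at $p$ with probability at least $1/2$. Step 4 would then reject with probability at least $1/16-O(\zeta)$. Together with (C3), this shows that exactly one offset $o$ has nonzero components.

Suppose finally that $f_e$ fails to be affine along a $\rho$ fraction of the directions of $Z_0$. By (C2), $g$ contains a copy of $f_e$ on each of the $R$ blocks, and the blocks of a direction in $Z$ are independent. Since $g$ is regular, $(1-\rho)^R\ge0.99-1/|\F|$. This gives $\rho\le1/R\le\eta$.

Thus $\gamma(H)=(o,f_1,f_2)$ is a state. By (C4), step 5 is correct for it whenever its reads are exact. This proves part (c).\qed

\section{Short Reconfiguration Sequences}

In this section we prove Theorem~\ref{thm:np}. Let $\pi$ be the distribution of a random variable of a random constraint. Choose $\eps>0$ small compared with the slack in the assumption on $s$, and then $\delta>0$ small in terms of $\eps,k,q$. A variable $v$ is \emph{heavy} if $\pi(v)>\delta$, and \emph{light} otherwise.

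\begin{claim}\label{cl:short}
There is a constant $B=B(k,q,s)$ with the following property. Among any $B$ distinct solutions that agree on the heavy variables, some two are joined by a direct sequence of value at least $s$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Form a graph on the solutions, joining two of them if a direct sequence of value at least $s$ connects them. A sequence of value $1$ is a walk in this graph. On a shortest path from $\psi_s$ to $\psi_t$, the vertices in even positions are pairwise nonadjacent. There are at most $q^{1/\delta}$ assignments to the heavy variables, so by the claim there are fewer than $Bq^{1/\delta}$ such vertices. Each edge of the path takes at most $n$ steps. The resulting sequence is an \NP\ witness.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:short}]
Given solutions $x$ and $y$, we give each variable a random time, uniform in $[0,1]$, at which it switches from $x$ to $y$. The times of heavy variables have no effect. It suffices to arrange two properties.
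\begin{enumerate}[label=(\roman*),nosep]
\item At each fixed time, the expected value is at least $s+(2k+1)\eps$.
\item The value at a fixed time has variance $O_{k,q}(\delta)$. So does the $\pi$-weight of the light variables that switch during a fixed interval.
\end{enumerate}
Indeed, divide $[0,1]$ into $\lceil1/\eps\rceil$ equal intervals. By Chebyshev's inequality, there is an outcome in which the value at every endpoint is within $\eps$ of its mean, and every interval carries weight at most $2\eps$. Within an interval, the value then changes by at most $2k\eps$.

Note also that two independent random constraints share a light variable with probability at most $k^2\delta$.

\paragraph{Arity $k\ge3$.}
Two independent samples from the $B$ solutions agree on any given variable with probability at least $1/q$. So some two distinct solutions $x,y$ agree on a set of weight at least $1/q-1/B$. Use independent times, which gives (ii).

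Suppose that $x$ and $y$ agree at $j$ positions of a constraint. At any time, the constraint sees exactly $x$ or exactly $y$ with probability at least
\[
\min\{1,2^{1-k+j}\}\ge2^{1-k}(1+j).
\]
The mean of $j$ is at least $k(1/q-1/B)$, so (i) holds for large $B$.

\paragraph{Arity $k=2$.}
Here we correlate the times. Let $x$ be uniform among the $B$ solutions. We first condition as in \cite{RT12}. The quantity $\E_{v\sim\pi}\mathsf H(x_v)$ is at most $\log q$. Conditioning on one more variable drawn from $\pi$ lowers it, in expectation, by the average pairwise mutual information. So after conditioning on a suitable number $t=O_q(1/\delta)$ of variables, that average has expectation at most $\delta/2$.

With probability at least $3/4$, the conditioning leaves at least $B/(4q^t)$ solutions. Hence there is a subfamily $\mathcal F$ of at least this size on which $\E_{u,v\sim\pi}\mathsf I(x_u;x_v)\le\delta$.

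Let $p_u$ and $p_{uv}$ be the marginals of the uniform distribution on $\mathcal F$. Define
\[
\lambda_{uv}=\frac1{2q}\sum_{a,b}\frac{(p_{uv}(a,b)-p_u(a)p_v(b))^2}{(p_u(a)+1/q)(p_v(b)+1/q)}.
\]
This is the Gram matrix of the vectors $(2q)^{-1/2}\sum_a\phi_{u,a}\otimes\phi_{u,a}$, where
\[
\phi_{u,a}(x)=\frac{\mathbf 1[x_u=a]-p_u(a)}{\sqrt{p_u(a)+1/q}}.
\]
For fixed $u$, the Gram matrix of the $\phi_{u,a}$ has operator norm at most $1$, so $\lambda_{uu}\le1/2$. Hence there are jointly Gaussian variables $G_u$ with variance $1$ and covariances $\lambda_{uv}$ for $u\ne v$. All eigenvalues of their covariance matrix are at least $1/2$. Let the time of $u$ be the standard normal distribution function evaluated at $G_u$.

By Pinsker's inequality, $\E_{u,v\sim\pi}\lambda_{uv}=O(q\delta)$. Take two constraints with no common light variable. By the eigenvalue bound, the joint law of their light Gaussians is within $O(\sum\lambda_{uv})$ of the product of its two marginals in total variation. The sum is over pairs with one variable in each constraint. This gives (ii) for every $x,y\in\mathcal F$.

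A constraint that repeats a variable is never violated. Consider a constraint on $u\ne v$. Put $\lambda=\lambda_{uv}$, and let $\rho$ be the measure of the support of $p_{uv}$ under $p_u\times p_v$. A threshold is most likely to separate $G_u$ from $G_v$ when it is zero, because their sum and difference are independent centered Gaussians. At zero, the probability is the angle $\arccos\lambda$ as a fraction of a half turn, which is at most $1/2-0.3\lambda$. The two orders of $G_u,G_v$ are equally likely.

For fixed $x,y$, the violation probability at every time is therefore at most $1/2-0.3\lambda$ times the fraction of the pairs $(x_u,y_v),(y_u,x_v)$ that violate the constraint. For independent $x,y\in\mathcal F$, the mean of this bound is at most
\[
(1/2-0.3\lambda)(1-\rho).
\]
If $\rho>1/4$, this is at most $3/8$. Otherwise, consider the pairs $(a,b)$ in the support of $p_{uv}$ with $p_u(a),p_v(b)\ge1/(4q)$. They have $p_{uv}$-measure at least $1/2$ and product measure at most $\rho$. For these pairs, the denominators in $\lambda_{uv}$ are at most $25p_u(a)p_v(b)$. Cauchy--Schwarz gives $\lambda\ge1/(800q\rho)$, and so
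\[
(1/2-0.3\lambda)(1-\rho)\le\frac12-\frac\rho2-\frac\lambda5\le\frac12-\frac1{45\sqrt q}.
\]
Now average over the constraints. The event $x=y$ has probability $1/|\mathcal F|$, so for large $B$ some two distinct solutions satisfy (i).
\end{proof}

\section{Conclusion and Open Questions}

For every odd $k\ge3$, the gap problem passes from \NP\ to \PSPACE-hardness at soundness $2^{1-k}+\Theta_k(1/q)$. We have not determined the leading constant. For $k=3$, is the bound $1/4+3/(4q)$ of Theorem~\ref{thm:np} correct up to $o(1/q)$?

The exponent for even arity also remains open. In our construction, a parity check on an even number of variables creates a correlation that a cheating sequence may exploit. We suppress it by enlarging $\K$, which enlarges every label. Theorem~\ref{thm:np}(b) shows that some loss is unavoidable for $k=2$, unless $\NP=\PSPACE$. Does $k=4$ also require a superlinear alphabet?

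\end{document}
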